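\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\myem}[1]{{\textbf{\textit{#1}}}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{The number of minimal partial Latin squares that\\ embed in an infinite group but in no finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a partial Latin square critical if it embeds in a group but in no finite group, while each of its proper subsets embeds in a finite group. Dietrich and Wanless showed that the smallest critical examples have 12 cells and form 50 species. We prove that critical examples with $n$ cells exist for every $n\ge12$, and that they form $n^{(2-o(1))n}$ species. The exponent is optimal, since it is also the exponent for all partial Latin squares with $n$ cells. The same estimate holds for critical examples that embed in no sofic group. Without the minimality condition, we show that the number of examples is within a polynomial factor of the number of all partial Latin squares. The proof of the main estimate uses Agol's theorem on cubulated hyperbolic groups.
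\end{abstract}

\section{Introduction and results}

A \myem{partial Latin square} (PLS) is a finite set $P$ of triples $(r,c,s)$, called \myem{cells}, no two of which agree in more than one coordinate. The entries that occur in the three coordinates are the rows, columns and symbols of $P$, and we refer to all of them as \myem{lines}. The \myem{size} of $P$ is $|P|$. An \myem{embedding} of $P$ in a group $G$ gives each line a label in $G$, so that $rc=s$ holds for the labels of every cell and different lines of the same kind have different labels. Two PLS are \myem{isotopic} if they differ by renaming lines. They are in the same \myem{species} if they differ by this and a permutation of the coordinates. Whether $P$ embeds in $G$ depends only on its species \cite{CW}.

We say that $P$ is \myem{exceptional} if it embeds in some group but in no finite group. It is \myem{critical} if, in addition, every proper subset of $P$ embeds in a finite group. Let $N(n)$, $I(n)$ and $M(n)$ be the numbers of species of size $n$ that are arbitrary, exceptional and critical, respectively.

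Hirsch and Jackson \cite{HJ} found an exceptional PLS of size 29 and asked how small one can be. By a computer search, Dietrich and Wanless \cite{DW} proved that $I(n)=0$ for $n<12$ and that $I(12)=50$. It follows that $M(12)=50$, out of $N(12)=327670703$ species. We know of no later estimate for larger sizes. Adding cells to a known example never produces a critical one, so it is $M(n)$ that counts the new obstructions of size $n$. Our main result is the following.

\begin{theorem}\label{t:main}
There is a critical PLS of size $n$ if and only if $n\ge12$. Moreover,
\[M(n)=n^{(2-o(1))n}\qquad\text{as }n\to\infty.\]
\end{theorem}

Every PLS of size $n$ is isotopic to a subset of $\{1,\dots,n\}^3$, so
\begin{equation}\label{e:upper}
N(n)\le\binom{n^3}{n}\le(en^2)^n .
\end{equation}
Thus Theorem~\ref{t:main} says that $M(n)=N(n)^{1-o(1)}$. We deduce the estimate from a more general statement.

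\begin{theorem}\label{t:univ}
Fix a nonempty PLS $P_0$. There are $n^{(2-o(1))n}$ species of PLS $P$ of size $n$ such that
\begin{enumerate}
\item[\rm(i)] every proper subset of $P$ embeds in a finite group;
\item[\rm(ii)] $P_0$ embeds in every group in which $P$ embeds;
\item[\rm(iii)] if $P_0$ embeds in $G$, then $P$ embeds in $G\times H$ for some finite group $H$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:three}
Each of the following classes contains $n^{(2-o(1))n}$ species of size $n$:
\begin{enumerate}
\item[\rm(a)] the critical PLS that embed in no sofic group;
\item[\rm(b)] the PLS that embed in no group, but whose proper subsets embed in finite groups;
\item[\rm(c)] the PLS that embed in a finite group.
\end{enumerate}
\end{corollary}

For $I(n)$ we obtain a more precise estimate.

\begin{theorem}\label{t:all}
The proportion of species of size $n$ that embed in no group is at most $n^{-1+o(1)}$, and
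\[n^{-24-o(1)}N(n)\le I(n)\le N(n).\]
\end{theorem}

The proof of Theorem~\ref{t:univ} has three steps. We first build a large family of PLS with few lines whose groups are residually finite. We then add a small proportion of further cells, so that a certain group element is trivial but survives in a finite group as soon as any cell is removed. Finally, we use this element to switch on the relations of $P_0$. The computation in \cite{DW} is used only for the statements about sizes up to 12.

For related work, see Wanless and Webb \cite{WW}, who found the smallest members of class (b). DeVos, Funk and Pivotto \cite{DFP} used 2-complexes and coloured planar graphs to construct infinite families of minimal biased graphs with no group labelling, and our use of triangulated discs is in the same spirit. The walls in \S\ref{s:geom} are of the kind used by Barr\'e and Pichot \cite{BP} and by Ashcroft \cite{Ash}. Obtaining cuts from a mod~2 cover is an idea of Wise, used also in \cite{AO}. Testing membership of a subgroup by means of a commuting letter is familiar from proofs of the Novikov--Boone theorem. The first part of Theorem~\ref{t:all} is an analogue of the nontriviality of random triangular groups \cite{Zuk}.

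\section{The complex defined by a PLS}

A \myem{typed complex} is a finite 2-complex whose faces are triangles, with each vertex given a type in $\{1,2,3\}$. We require that each edge joins vertices of different types, and that no two triangles share two edges. Edges are directed from lower to higher type. Two edges are \myem{parallel} if they have the same ends.

The triangles of a typed complex $X$ are the cells of a PLS $P(X)$. Its rows, columns and symbols are edges of types $12$, $23$ and $13$, respectively. Conversely, a PLS $P$ defines a typed complex $X(P)$ with three vertices $o_1,o_2,o_3$, an edge for each line and a triangle for each cell. The links of $o_1,o_2,o_3$ are the row--symbol, row--column and column--symbol graphs of $P$. These are simple bipartite graphs whose edges are the cells.

A \myem{labelling} of $X$ in a group $G$ assigns elements of $G$ to the edges so that $rc=s$ on every triangle. It is \myem{finite} if $G$ is finite. Each edge path then has a value in $G$, which depends only on its homotopy class. After choosing a spanning tree, any homomorphism $\pi_1X\to G$ gives a labelling. A labelling \myem{separates} two edges if it gives them different labels.

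\begin{lemma}\label{l:gauge}
If a labelling of $X$ in $G$ separates all pairs of parallel edges, then $P(X)$ embeds in $G\times H$ for some finite group $H$. If each pair of parallel edges is separated by some finite labelling, then $P(X)$ embeds in a finite group.
\end{lemma}

\begin{proof}
Let $H$ be the $\Z_2$-vector space with the vertices of $X$ as a basis. Giving an edge from $u$ to $v$ the label $u+v$ defines a labelling that separates all non-parallel edges. Take the direct product with the given labellings.
\end{proof}

The next lemma allows us to impose a relation without creating parallel edges.

\begin{lemma}\label{l:disc}
Let $w$ be a closed path of length $l\ge3$ in a typed complex $X$. A triangulated disc $D$ can be attached along $w$ to give a typed complex with no new pairs of parallel edges. The number of triangles in $D$ is congruent to $l$ modulo $2$. It can be taken to be at most $13l$, and then increased by any even number greater than $2$.

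A labelling of $X$ extends over $D$ if and only if $w$ has value $1$. Every labelling of $X$ extends over $D$ with any one triangle removed.
\end{lemma}

\begin{proof}
Start with a polygon $v_1\cdots v_l$ typed as $w$ is, and triangulate it from the outside in. On each side $v_iv_{i+1}$ put a triangle with a new apex $u_i$. Join $u_{i-1}$ to $u_i$ by a new path of length 2 or 3 that avoids the type of $v_i$, and cone this path to $v_i$. These paths form an inner cycle. In the same way, bypass each vertex of type 1 on this cycle by a new path of length 2 or 3, coned to that vertex. What remains is bounded by a cycle of types 2 and 3, which we cone to a new vertex of type 1.

This simplicial disc has at most $13l$ triangles. Every interior edge has an interior end, and the boundary neighbours of any interior vertex have different types. Hence gluing creates no parallel edges, and no two triangles with two common edges. Counting sides of triangles gives the congruence.

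To enlarge $D$, we work away from its boundary. We can add 4 triangles by replacing an edge by a path of length 3, joined to the two opposite vertices. We can add 6 by replacing a triangle by the other seven faces of an octahedron. Finally, $D$ is simply connected, and $D$ minus an open triangle retracts onto $\partial D$. This gives the statements about labellings.
\end{proof}

When we \myem{impose} a relation between closed paths, we attach such a disc. A \myem{new loop} at a vertex is a 3-cycle through that vertex and two new vertices. It creates no parallel edges, and a labelling can be extended to give it any value.

\section{An example of every size}\label{s:eg}

Write $b^t=t^{-1}bt$. Baumslag \cite{Bau} showed that $b$ is trivial in every finite quotient of $\langle a,b\mid b^{b^a}=b^2\rangle$. The examples of size 12 in \cite{DW} embed in this group, and we use it for the larger sizes too.

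\begin{lemma}\label{l:sizes}
For each $n\ge13$ there is a critical PLS of size $n$.
\end{lemma}

\begin{proof}
Fix $j\ge1$. Put $g_0=1$ and $g_i=a_i^{(-1)^i}g_{i-1}$ for $1\le i\le j$, and let
\[\Gamma=\langle b,t,a_1,\dots,a_j\mid b^t=b^2,\ b^{g_j}=t\rangle .\]
The words $g_1,\dots,g_j$ form a basis of the free group on the $a_i$. So $\Gamma$ is the free product of a free group and Baumslag's group, which is an HNN extension of $BS=\langle b,t\mid b^t=b^2\rangle$. In particular, $BS$ embeds in $\Gamma$. Also, $g_0,\dots,g_j$ remain distinct when $b$ and $t$ are killed.

Let $h_i$ be whichever of $g_{i-1},g_i$ has odd index. Let $h=g_jt$ if $j$ is odd, and $h=g_j$ if $j$ is even. Consider the following cells of the Cayley table of $\Gamma$, each named by its row and column:
\begin{align*}
A&=\{(b,1),(1,b),(b,b),(1,b^2),(t,b^2),(b,t),(1,t),(t,1)\},\\
B&=\{(1,1),(t,1),(b,g_j),(1,h)\}\cup\{(a_i,h_i),(a_i,h_it):1\le i\le j\}.
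\end{align*}
In the column--symbol graph, $A$ is an 8-cycle, because $tb^2=bt$. The set $B$ is a $(2j+4)$-cycle. From column 1 it follows the two paths $1,g_1,\dots,g_j$ and $t,g_1t,\dots,g_jt$, and it closes because $bg_j=g_jt$. The cycles meet only in the edge $(t,1)$ and its ends. Thus $A\cup B$ has size $2j+11$. Working in $\Gamma\times\Z_2$ and multiplying the columns and symbols of $B$ by the generator of $\Z_2$, we make the cycles disjoint and obtain size $2j+12$. Let $P$ be either PLS. It embeds in a group by construction.

Suppose that $P$ embeds in a finite group. By a left translation we may assume that row 1 has the identity as its label. Going round the two cycles shows that the row labels satisfy both relations of $\Gamma$. By Baumslag's result, rows $b$ and 1 then have the same label, a contradiction.

Now delete a cell to get $P'$. Its column--symbol graph has at most one cycle, and this cycle is either $A$ or uses row $t$ exactly once. Consider the group generated by the lines of $P'$ subject to the relations $rc=s$. Eliminating columns and symbols along a spanning forest shows that it is free, or the free product of $BS$ and a free group. So it is residually finite. Since $P'$ embeds in a group, it follows that $P'$ embeds in a finite group \cite[\S2]{DW}.
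\end{proof}

\section{Geometric methods}\label{s:geom}

Recall that a subgroup is \emph{separable} if it is an intersection of subgroups of finite index. We use M.~Hall's theorem that finitely generated subgroups of free groups are separable. We also use its graph form: every immersion of finite graphs extends to a finite covering \cite{Sta}.

\subsection{Choosing the links}

Fix an even integer $K\ge8$, and group the \myem{colours} $1,\dots,K$ into the pairs $\{1,2\},\{3,4\},\dots$. A \myem{$K$-graph} is an edge-coloured bipartite graph in which each vertex meets exactly one edge of each colour. Coverings of $K$-graphs preserve the colours and the two sides.

To \myem{split} a vertex is to replace it by $K/2$ vertices of degree 2, one for each pair of colours. A \myem{strand} is a component of the graph obtained by splitting all vertices on one side, or all vertices on both sides. A subgraph is \myem{convex} if it contains every path of at most three edges whose ends lie in it. A \myem{cut} is the set of edges between some set of vertices and its complement.

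\begin{lemma}\label{l:links}
There is a finite $K$-graph $L_0$ such that every $K$-graph $L$ covering $L_0$ has the following properties.
\begin{enumerate}
\item[\rm(a)] The girth of $L$ is at least $K$.
\item[\rm(b)] The edges of $L$ can be partitioned into cuts, such that the midpoints of any two edges in the same cut are at distance at least $4$.
\item[\rm(c)] Every strand of $L$ maps injectively to $L$, and its image is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the $K$-graph that is a tree, and let $F$ be its group of automorphisms preserving colours and sides. Then $F$ acts freely with finite quotient, so it is a finitely generated free group. The strands of $T$ are subtrees, and each edge lies in exactly three of them. Hence they fall into finitely many orbits, and the stabiliser $E$ of a strand $C$ acts on $C$ with finite quotient. It follows that $E$ is finitely generated, and that $\{f\in F: d(C,fC)\le3\}$ is a finite union of double cosets $EfE$. By Hall's theorem, some subgroup of finite index contains $E$ and misses the other double cosets in this union.

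Intersect the normal cores of these subgroups, and use the residual finiteness of $F$. This gives a normal subgroup $F_1$ of finite index with two properties. Each nontrivial $f\in F_1$ moves every vertex a distance at least $K$. Also, for each $f\in F_1$ and each strand $C$, either $fC=C$ or $d(C,fC)\ge4$.

Let $L_1=T/F_1$. Any connected cover of $L_1$ is $T/F_2$ with $F_2\le F_1$, so it satisfies (a). Its strands are the quotients of strands $C$ by their stabilisers in $F_2$. They map injectively, because distinct $F_2$-translates of $C$ are disjoint. A path of at most three edges with both ends in the image of $C$ lifts to a path from $C$ to some $fC$ with $f\in F_2$. Then $fC=C$, and the path lies in the subtree $C$. This proves (c).

Let $L_0$ have vertices $(v,\xi)$, where $v$ is a vertex of $L_1$ and $\xi\in\Z_2^{E(L_1)}$. For each edge $e=vv'$ of $L_1$, join $(v,\xi)$ to $(v',\xi+1_e)$. In any cover of $L_0$, the edges over $e$ are those along which $\xi_e$ changes, so they form a cut. A shortest path between the midpoints of two of them projects to a non-backtracking path in $L_1$ from the midpoint of $e$ to itself. It therefore has length at least $K$, which proves (b).
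\end{proof}

\subsection{Finding finite labellings}

We need two published results. A \emph{wall} in a space is a closed subset together with a partition of its complement into two open sides.

\begin{itemize}
\item Let a hyperbolic group act properly and cocompactly on a proper geodesic space, preserving a locally finite family of convex walls. Suppose that the number of walls separating two points grows at least linearly with their distance. Then the group acts properly and cocompactly on a CAT(0) cube complex. This is due to Sageev \cite{Sag}; see \cite[Theorems 1.1 and 1.4]{HW}.
\item A hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex is residually finite, and its quasiconvex subgroups are separable. This is Agol's theorem, combined with work of Haglund and Wise; see \cite[Theorem 1.1 and its corollary]{Agol}.
\end{itemize}

The next lemma is a variant of Ashcroft's link condition \cite{Ash}. We give a proof because our links may be disconnected or have vertices of degree 1.

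\begin{lemma}\label{l:sep}
Let $X$ be a connected typed complex whose links have girth at least $8$ and satisfy Lemma~\ref{l:links}{\rm(b)}.
\begin{enumerate}
\item[\rm(1)] Some finite labelling of $X$ separates all pairs of parallel edges.
\item[\rm(2)] Let $Y\to X$ be a combinatorial map of typed complexes that embeds each link of $Y$ as a convex subgraph of a link of $X$. Then this map lifts to an embedding of $Y$ in a finite, possibly disconnected, cover of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make each triangle an equilateral hyperbolic triangle with angles $\pi/4$. By the link condition, the universal cover $\widetilde X$ is CAT($-1$) \cite[II.5]{BH}. So $\pi_1X$ is hyperbolic, and local geodesics in $\widetilde X$ are geodesics.

A \emph{median} joins a vertex of a triangle to the midpoint of the opposite side. Form an abstract graph whose edges are the medians of $\widetilde X$. Two medians are joined at the midpoint of an edge whenever both end there. They are joined at a vertex whenever their directions lie in the same cut of its link. The midpoint of an edge in no triangle counts as an isolated vertex. Joined medians meet at an angle of at least $\pi$. Hence every component embeds in $\widetilde X$ as a convex tree $W$.

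Near each of its points, $W$ has two sides. These are given by the two halves of a triangle, the two halves of an edge, or the two vertex classes of a cut. The two sides of a median lie in different local sides at each of its ends. As $W$ is a tree, the local sides can be matched consistently along $W$. The signed distance from $W$, rescaled and cut off at $\pm\frac12$, defines a continuous map $\widetilde X\to\mathbb R/\Z$ with zero set $W$. Lift it to a real function vanishing on $W$. The sign of this function makes $W$ a wall. The resulting family of walls is invariant and locally finite.

Apart from its first and last pieces, a geodesic consists of whole edges and of segments crossing the interior of a triangle. A whole edge crosses a wall at its midpoint. The ends of a segment of the second kind are not on a common side of the triangle, so they lie strictly on opposite sides of some median. Thus each piece crosses a wall at an isolated point. By convexity the geodesic meets that wall nowhere else, so the wall separates its ends. The pieces have bounded length, so the number of separating walls grows linearly. By the two results above, $\pi_1X$ is residually finite and its quasiconvex subgroups are separable.

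Geodesics in $\widetilde X$ are unique, so parallel edges of $X$ are not homotopic. This gives (1). In (2), convexity of the links means that angles less than $\pi$ are preserved and angles of at least $\pi$ remain so. Hence $Y\to X$ is a local isometry. The universal cover of each component of $Y$ therefore embeds in $\widetilde X$ as a convex subspace \cite[II.4.14]{BH}. So the fundamental group of that component is quasiconvex, and the component embeds in the corresponding cover of $X$. By separability and Scott's criterion \cite{Sco}, it embeds in a finite cover. Take the disjoint union of these covers.
\end{proof}

\section{The construction}\label{s:con}

Fix $P_0$, an even $K\ge8$, and a graph $L_0$ as in Lemma~\ref{l:links}. Let $U,U'$ be the sides of $L_0$, and let $\beta_\kappa\colon U\to U'$ be the bijection given by the edges of colour $\kappa$. Let $q$ be a positive integer, and put $V=|U|^3q$.

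\subsection{A large family of cores}\label{s:core}

Take three copies of $U'\times U\times U\times\{1,\dots,q\}$ as the sets of rows, columns and symbols. For each colour $\kappa$ and each $(u_1,u_2,u_3)\in U^3$, choose two arbitrary permutations $\sigma,\tau$ of $\{1,\dots,q\}$. For $1\le i\le q$, include the cell
\[
\big((\beta_\kappa u_3,u_1,u_2,i),\ (\beta_\kappa u_1,u_2,u_3,\sigma i),\ (\beta_\kappa u_2,u_3,u_1,\tau i)\big)
\]
and give it colour $\kappa$. Every line lies in exactly one cell of each colour. Sending a row to its second entry and a column to its first entry makes the row--column graph a cover of $L_0$. The other two graphs cover $L_0$ in the same way. In particular, all three are simple, so we have a PLS of size $KV$. We call this coloured PLS a \myem{core}. There are
\begin{equation}\label{e:cores}
(q!)^{2K|U|^3}\ge(q/e)^{2KV}
\end{equation}
cores. Fix one, and let $X$ be its complex. Lemma~\ref{l:sep} applies to $X$. It also applies after any triangles are removed, since its hypotheses pass to subgraphs of the links. When we remove a triangle we always keep its edges.

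\subsection{Detecting a missing cell}

We form a complex $Y$ with a natural map to $X$. First replace each row and column by $K/2$ copies, one for each pair of colours, and attach each triangle to the copies for its colour. Then replace each vertex by one vertex for each component of its link. The links of $Y$ are strands of the links of $X$. By Lemma~\ref{l:links}(c), they embed as convex subgraphs.

The symbols form a graph $\Theta\subseteq Y$ containing all vertices of types 1 and 3. The vertices of type 2 correspond to the cycles $Z$ in the row--column graph that alternate between the two colours of a pair. These cycles partition the cells and have length at least $K$, so there are at most $V$ of them. The triangles of each $Z$ form a polygon, and $Y$ consists of $\Theta$ with these polygons attached.

From each $Z$ choose a cell $(r_Z,c_Z,s_Z)$ of odd colour. Remove these triangles from $X$ and $Y$ to obtain $X_0$ and $Y_0$. The links of $Y_0$ are still convex in those of $X_0$, and $Y_0$ deformation retracts onto $\Theta$. Suppose that $s_Z$ runs from $p_Z$ to $p'_Z$ in $\Theta$. In $Y_0$, the path $r_Zc_Z$ is homotopic to the path $\gamma_Z$ from $p_Z$ to $p_Z'$ that follows the symbols of the remaining cells of $Z$. Consecutive cells of $Z$ have different symbols, so $\gamma_Z$ does not backtrack. Every symbol lies on some $\gamma_Z$, since no cell of even colour was removed.

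We now enlarge $X_0$ to a complex $X_1$. For each vertex $p$ of $\Theta$, add a new loop $k_p$ at the image of $p$ in $X_0$. For each symbol $s$, running from $p$ to $p'$ in $\Theta$, impose the relation
\begin{equation}\label{e:conj}
k_p\,s=s\,k_{p'}
\end{equation}
by a disc $D_s$. Finally, add a new loop $y_Z$ at $o_1$ for each $Z$. Define the closed paths
\[
x_Z=k_{p_Z}\,r_Zc_Z\,k_{p'_Z}^{-1}\,(r_Zc_Z)^{-1},\qquad x=\prod_Zy_Z^{-1}x_Z\,y_Z ,
\]
where the product is taken in any fixed order.

\begin{lemma}\label{l:detect}
The path $x$ has value $1$ in every labelling of $X_1$. If any one triangle is removed from $X_1$, then there is a finite labelling in which $x\ne1$.
\end{lemma}

\begin{proof}
In a labelling of $X_1$, the paths $r_Zc_Z$ and $\gamma_Z$ have the same value. By \eqref{e:conj}, this value conjugates $k_{p_Z}$ to $k_{p'_Z}$. So every $x_Z$ is trivial, and hence so is $x$.

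Now remove a triangle $t$. If $t$ is in $X_0$, let $X'=X_0\setminus t$ and $\Theta'=\Theta$. If $t$ is in $D_s$, let $X'=X_0$, and let $\Theta'$ be $\Theta$ without the edge $s$. We claim that there are a finite cover $\widehat X$ of $X'$, an embedded lift of $\Theta'$ to $\widehat X$, and a cycle $Z$, such that
\begin{equation}\label{e:open}
\text{the lift of $r_Zc_Z$ that starts at $p_Z$ does not end at $p_Z'$.}
\end{equation}

Suppose first that $t$ is in $X_0$, and let $Z$ be its cycle. In $Y_0\setminus t$, the link of the vertex corresponding to $Z$ consists of two paths, one containing $r_Z$ and the other containing $c_Z$. Replace this vertex by two vertices, one for each path, and call the result $Y'$. Each of the two paths is convex in the link of $X'$. Indeed, a path of at most three edges joining two of its vertices lies in $Z$ and avoids both removed cells. The other links remain convex too. By Lemma~\ref{l:sep}(2), $Y'$ embeds in a finite cover $\widehat X$. There the lift of $r_Z$ starting at $p_Z$ and the lift of $c_Z$ ending at $p'_Z$ have different vertices of type 2. This gives \eqref{e:open}.

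Suppose instead that $t$ is in $D_s$. Choose $Z$ such that $\gamma_Z$ uses $s$. Write $\gamma_Z=\gamma'\gamma''$, where $\gamma''$ begins with the first traversal of $s$. Attach to $\Theta'$, at the end of $\gamma'$, a new path mapping to $\gamma''$. The resulting graph immerses in $\Theta$, so it lies in a finite cover of $\Theta$. In this cover, the lift of $\gamma_Z$ from $p_Z$ ends outside $\Theta'$. Since $Y_0$ deformation retracts onto $\Theta$, the cover extends to a finite cover $Y'$ of $Y_0$. Embedding $Y'$ in a finite cover of $X_0$ by Lemma~\ref{l:sep}(2) gives \eqref{e:open}. This proves the claim.

Identify the three vertex fibres of $\widehat X$ with one finite set $\Omega$. Lifting edges gives a labelling of $X'$ by permutations of $\Omega$, which we let act on the right of $\Omega\times\{0,1\}$. Give $k_p$ as its value the transposition of $(p,0)$ and $(p,1)$. Then \eqref{e:conj} holds for every edge of $\Theta'$. By Lemma~\ref{l:disc}, the labelling extends over all of the discs, including the punctured one if there is one. By \eqref{e:open}, we have $x_Z\ne1$.

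If the loops $y_Z$ are given free generators as values, then $x$ is nontrivial in the free product of this finite group with a free group. That free product is residually finite, so $x$ is nontrivial in a finite quotient.
\end{proof}

\subsection{Attaching the prescribed PLS}

Glue the 1-skeleton of $X(P_0)$ to $X_1$ by identifying its vertex of type 1 with $o_1$. Let $w_2,\dots,w_\ell$ be the closed paths $rcs^{-1}$ given by the cells of $P_0$. Add a cycle $w_1$ through $o_1$, of length 3 or 4, whose other vertices are new. Add new loops $z_1,\dots,z_\ell$ at $o_1$, and put $e_i=z_i^{-1}w_iz_i$. Impose the relations
\begin{equation}\label{e:chain}
e_1=e_2,\quad e_2=e_3,\quad\dots,\quad e_{\ell-1}=e_\ell,\quad e_\ell=e_1^2\,x .
\end{equation}
Call the resulting typed complex $X_2$, and let $P=P(X_2)$. Every edge of $X_2$ lies in a triangle. Each pair of parallel edges lies in $X_0$ or in the 1-skeleton of $X(P_0)$.

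\begin{lemma}\label{l:works}
The PLS $P$ has properties {\rm(i)--(iii)} of Theorem~\ref{t:univ}.
\end{lemma}

\begin{proof}
An embedding of $P$ is a labelling of $X_2$. In it $x=1$, by Lemma~\ref{l:detect}. So \eqref{e:chain} gives $e_1=e_1^2$, and all $w_i$ are trivial. The labels of the lines of $P_0$ therefore form an embedding of $P_0$. This proves (ii).

By Lemma~\ref{l:sep}(1), some finite labelling of $X_0$ separates its parallel edges. Give the label 1 to the lines of $P_0$ and to the edges of all added loops and cycles. Then \eqref{e:conj} and \eqref{e:chain} hold, so the labelling extends to $X_2$. Thus, in applying Lemma~\ref{l:gauge}, it remains only to separate parallel lines of $P_0$.

For (iii), label the lines of $P_0$ by an embedding in $G$, and give the label 1 to all edges of $X_1$, $w_1$ and the $z_i$. Then \eqref{e:chain} holds, and Lemma~\ref{l:gauge} applies.

For (i), remove a triangle $t$ from $X_2$. Let $S$ consist of the lines of $P_0$ and the edges of $w_1$. For any $m\ge2$, labelling $S$ by the standard basis of $\Z_m^S$ separates the lines of $P_0$ and gives every $w_i$ order $m$. Note that elements of equal order in a finite group become conjugate in the symmetric group of its regular representation.

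Suppose that $t$ is in $X_1$. By Lemma~\ref{l:detect}, there is a labelling of $X_1\setminus t$ in a finite group $H$ in which $x$ has some order $m\ge2$. Combine it with the labelling of $S$, in $H\times\Z_m^S$, and pass to the symmetric group. We can then choose the $z_i$ so that $e_i=x^{-1}$ for all $i$. This satisfies \eqref{e:chain}.

Suppose that $t$ is in the disc of the $j$th relation of \eqref{e:chain}. Label $X_1$ trivially, take $m=3$, and let $e$ be the value of $w_1$. Choose the $z_i$ so that $e_i=e$ for $i\le j$ and $e_i=e^2$ for $i>j$. All relations of \eqref{e:chain} except the $j$th hold, and the labelling extends over the punctured disc by Lemma~\ref{l:disc}.

In both cases we have a finite labelling of $X_2\setminus t$ that separates the lines of $P_0$. By Lemma~\ref{l:gauge}, $P\setminus\{t\}$ embeds in a finite group.
\end{proof}

\section{The outcome}

\subsection{Counting critical PLS}

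\begin{proof}[Proof of Theorem~\ref{t:univ}]
The upper bound is \eqref{e:upper}. For the lower bound, fix $K$ and use the construction of \S\ref{s:con}. Implied constants may depend on $K$ and $P_0$.

There are $V$ discs $D_s$, each with boundary length 8, and $x$ has length at most $16V$. By Lemma~\ref{l:disc}, we can therefore arrange that $|P|\le(K+312)V+O(1)$. Given a large $n$, put
\[q=\left\lfloor\frac{n}{(K+313)|U|^3}\right\rfloor ,\]
so that $|P|\le n-4$. The path $w_1$ occurs exactly three times in \eqref{e:chain}, so we can choose its length to make $|P|\equiv n\pmod 2$. Enlarging one disc then gives $|P|=n$. Thus every core yields a PLS of size $n$ satisfying (i)--(iii).

We bound the number of cores that yield a given species. A core can be recovered from a representative of the species by specifying the following data:
\begin{itemize}
\item a permutation of the coordinates and the subset $P(X_0)$, in at most $6\cdot2^n$ ways;
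\item the names of the lines of that subset, in at most $(V!)^3$ ways;
\item the removed cells, in at most $(V^3+1)^V$ ways;
\item the colours, in at most $K^{KV}$ ways.
\end{itemize}
By \eqref{e:cores}, we obtain at least $V^{(2K-6)V}e^{-O(n)}$ species. As $V=n/(K+313)-O(1)$, this number is $n^{(\alpha-o(1))n}$ with $\alpha=(2K-6)/(K+313)$. Since $K$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first statement follows from \cite{DW} for $n\le12$ and from Lemma~\ref{l:sizes} for $n\ge13$. If $P_0$ is exceptional, then every $P$ in Theorem~\ref{t:univ} is critical. Together with \eqref{e:upper}, this gives the estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:three}]
We apply Theorem~\ref{t:univ}. For (c), let $P_0$ be a single cell. For (b), let $P_0$ be a PLS that embeds in no group \cite{WW}.

For (a), take a non-sofic group $G$. The first such group is due to OpenAI; see Sandhu and Thom \cite{ST} for references and a hyperbolic example. Choose a finite set $F\subseteq G$, containing 1, on which the definition of soficity fails. Let $P_0$ be the part of the Cayley table with rows and columns $F$. An embedding of $P_0$ can be translated so that row 1 and column 1 have trivial labels. It then gives an injection of $F$ that preserves all products lying in $F$. So $P_0$ embeds in $G$ but in no sofic group, and in particular in no finite group.
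\end{proof}

\subsection{Counting all exceptional PLS}

Let $J(n)$ be the number of isotopy classes of size $n$. Then $N(n)\le J(n)\le6N(n)$, so $J(n)=n^{(2-o(1))n}$ by Theorem~\ref{t:main}.

\begin{lemma}\label{l:ratio}
We have $J(n+1)=n^{2+o(1)}J(n)$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1/4$. Call a PLS of size $n$ \emph{rich} if its group of self-isotopies has at least $n^{1-\varepsilon}$ orbits on each of the three kinds of line. We first show that almost all classes are rich. Suppose that $P$ has fewer than $n^{1-\varepsilon}$ orbits on rows, say. Then fewer than $n^{1-\varepsilon}$ rows are fixed by the whole group. The number of classes in which at least half of the cells lie in these rows is at most
\[\sum_{j\ge n/2}\binom{\lfloor n^{3-\varepsilon}\rfloor}{j}\binom{n^3}{n-j}\le n^{(2-\varepsilon/2)n}e^{O(n)}.\]
In the other classes, at least half of the cells are each moved by at least half of the group. So some element $\theta$ moves at least $n/4$ cells, and has at most $7n/8$ orbits on cells. The class is determined by the three cycle types of $\theta$ and one cell from each orbit. This leaves at most $n^{7n/4}e^{O(n)}$ possibilities. Both bounds are $o(J(n))$.

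Now count the classes of size $n+1$ with one marked cell. Their number is at most $(n+1)J(n+1)$ and at most $(n+1)^3J(n)$. A rich class of size $n+1$ has at least $n^{1-\varepsilon}$ inequivalent markings. A rich class of size $n$ has at least $n^{3-3\varepsilon}$ orbits on triples of lines of the three kinds. At most $3n^2$ such triples share two lines with a cell, and any other can be added as a marked cell. Hence
\[(1-o(1))\,n^{2-3\varepsilon}J(n)\le J(n+1)\le(1+o(1))\,n^{2+\varepsilon}J(n).\]
As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

A \myem{short cycle} of $P$ is a cycle of length 4 or 6 in one of the three links of $X(P)$. The next proof is an instance of Gersten's weight test \cite{Ger}.

\begin{lemma}\label{l:weight}
If no cell of $P$ lies on two different short cycles, then $P$ embeds in a group.
\end{lemma}

\begin{proof}
If a cell lies on a 4-cycle, give it the angle $\pi/2$ at the corresponding corner and $\pi/4$ at its other corners. Give all other cells three angles of $\pi/3$. A closed non-backtracking walk in a link is a 4-cycle, a 6-cycle, or has length at least 8. In each case its total angle is at least $2\pi$.

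Suppose that two parallel edges of $X(P)$ are homotopic. Then they bound a reduced van Kampen diagram, which is a disc with two boundary vertices. Let $\theta_v$ be the total angle at a vertex $v$ of this disc. Each triangle has angle sum $\pi$, so Euler's formula gives
\[2\pi=\sum_{v\text{ interior}}(2\pi-\theta_v)+\sum_{v\text{ on the boundary}}(\pi-\theta_v).\]
The first sum is at most 0 and the second is less than $2\pi$, a contradiction. So $P$ embeds in $\pi_1X(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Suppose that two different short cycles share a cell, and that together they use $f\le11$ cells and $v$ lines. The incidence graph of these cells and lines is connected and contains two different cycles. It has $f+v$ vertices and $3f$ edges, so $v\le2f-1$. Such a configuration can be added to a PLS of size $n-f$ in $O(n^{2f-1})$ ways. By Lemma~\ref{l:ratio}, the number of classes of size $n$ containing one is at most
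\[\sum_{f\le11}O(n^{2f-1})\,J(n-f)=n^{-1+o(1)}J(n).\]
Lemma~\ref{l:weight} now gives the first statement.

Take any class of size $n-12$ that embeds in a group. Form its union with a fixed exceptional PLS of size 12 on a disjoint set of lines. By Lemma~\ref{l:gauge}, applied to the disjoint union of the two complexes, the result embeds in a group. It is therefore exceptional. Different classes give different classes, since the decomposition into connected components is unique. Hence
\[6I(n)\ge(1-o(1))\,J(n-12)=n^{-24-o(1)}J(n).\qedhere\]
\end{proof}

We finish with two remarks on what has not been proved. First, Theorem~\ref{t:main} determines only the leading term of $\log M(n)$. It gives neither an asymptotic formula for $M(n)$ nor its exact value for any $n>12$. Second, we do not know whether almost all PLS are exceptional. By Theorem~\ref{t:all}, this is the question of whether a typical PLS embeds in no finite group. Our cores do not help here, because their links were chosen to carry the cuts of Lemma~\ref{l:links}, and we have no such structure for a typical PLS.

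\end{document}
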